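\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{maintheorem}{Theorem}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathfrak X}

\title[Conservative flows beyond the $C^1$ topology]{Zero exponents versus domination for conservative flows beyond the $C^1$ topology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a $C^1$-generic divergence-free vector field, almost every orbit has only zero Lyapunov exponents or carries a dominated splitting. We prove that on a $d$-manifold this remains true in the finer topology $W^{s,p}\cap C^1$, whenever $s<d/(d-2)$ and $(s-1)p<2$. Singularities are allowed. In dimension three the range includes $W^{2,p}$ for $p<2$ and $W^{s,1}$ for $s<3$, and the generic flow is Anosov or has zero exponents almost everywhere. For nonsingular three-flows we also prove a version in the $C^s$ topology, $1<s<3$, in which domination is replaced by robust absence of homoclinic tangencies.
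\end{abstract}

\maketitle

\emph{Keywords:} Volume-preserving flows; Lyapunov exponents; Dominated splitting; Sobolev topologies; Homoclinic tangencies.

\section{Introduction and statement of the results}

Throughout, $M$ is a closed connected Riemannian manifold of dimension $d\ge3$ with volume form $\mu$ of total mass one. The linear Poincar\'e flow of a divergence-free $C^1$ vector field has Lyapunov exponents $\lambda_1\ge\dots\ge\lambda_{d-1}$ at almost every regular point. We ask which mechanisms can keep them away from zero for a generic field.

In the $C^1$ topology the only mechanism is domination. For surface diffeomorphisms this was announced by Ma\~n\'e \cite{M} and proved by Bochi \cite{Bo}, and Bochi and Viana \cite{BV} treated all dimensions. For three-flows it is due to Bessa \cite{Be} and to Ara\'ujo and Bessa \cite{AB}. Bessa and Rocha \cite[Theorem 1]{BR} proved it for flows in every dimension: $C^1$-generically, almost every orbit has only zero exponents or admits a dominated splitting. For diffeomorphisms the dominated alternative has since been much strengthened by Avila and Bochi \cite{AvB} and by Avila, Crovisier and Wilkinson \cite{ACW}, and a stable version has been announced by J.~Rodriguez Hertz \cite{RH}.

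All of these results concern the $C^1$ topology. Bessa and Rocha suggest that the abundance of zero exponents is tied to it, and point to Viana's theorem on H\"older cocycles \cite{V}. In H\"older topologies, discontinuity of the exponents is known for special linear cocycles \cite{BoV,Bu}. We show that the dichotomy itself survives a definite gain of derivatives.

For $s\ge1$ and $1\le p<\infty$, let $\X^{s,p}_\mu(M)$ be the completion of the space of smooth divergence-free fields for the norm
\[
\|X\|_{s,p}=\|X\|_{C^1}+\|X\|_{W^{s,p}},
\]
where $W^{s,p}$ is the Sobolev--Slobodeckij space.

\begin{maintheorem}\label{T1}
Suppose that $(s-1)p<2$. For every $X$ in a residual subset of $\X^{s,p}_\mu(M)$ and almost every $x$, the orbit of $x$ admits a dominated splitting of index $k$ for the linear Poincar\'e flow whenever
\begin{equation}\label{gap}
\lambda_k(x)-\lambda_{k+1}(x)>(s-1)\max\{\lambda_1(x),-\lambda_{d-1}(x)\}.
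\end{equation}
In particular, if also $s<d/(d-2)$, then for almost every $x$ either all the exponents of $x$ vanish or its orbit admits a dominated splitting.
\end{maintheorem}

Smooth fields are $C^1$-dense \cite{Z}, so the case $s=1$ gives the theorem of Bessa and Rocha. For $s>1$ our space is a meagre subset of theirs, and $C^1$-generic statements say nothing about it. In dimension three the inequality $s<d/(d-2)$ is automatic and the conclusion is global.

\begin{maintheorem}\label{T2}
Let $d=3$ and $(s-1)p<2$. A generic $X\in\X^{s,p}_\mu(M)$ is Anosov or has zero Lyapunov exponents almost everywhere.
\end{maintheorem}

This covers $W^{2,p}$ for $p<2$, $H^s$ for $s<2$, and $W^{s,1}$ for $s<3$.

We next turn to uniform norms. Let $\X^s_\mu(M)$ be the completion of the smooth divergence-free fields in the $C^s$ norm. For $s=2$ this is the usual space of all $C^2$ divergence-free fields; for noninteger $s$ it is the little H\"older space. The \emph{Pesin class} of a hyperbolic periodic orbit $\gamma$ (see \cite{RRTU}) consists of the Oseledets points whose weak stable and weak unstable Pesin manifolds meet $W^u(\gamma)$ and $W^s(\gamma)$, respectively, transversally. We say that $\gamma$ is \emph{robustly free of tangencies} if its continuation has no homoclinic tangency for any smooth field in some neighborhood of $X$ in $\X^s_\mu(M)$.

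\begin{maintheorem}\label{T3}
Let $d=3$ and $1<s<3$. For a generic nonsingular $X\in\X^s_\mu(M)$, every hyperbolic periodic orbit whose Pesin class has positive volume is robustly free of tangencies. Consequently, almost every point has zero exponents or lies in the Pesin class of such an orbit.
\end{maintheorem}

Thus the Pesin class of a saddle with persistent tangencies has, $C^2$-generically, zero volume. This bears on the flow analogue of the question in \cite{RH} of whether nonzero exponents can be $C^r$-robust without domination for some $r\ge2$.

Theorem~\ref{T3} falls short of the full dichotomy in the $C^s$ topology, since we do not prove that a class which is robustly free of tangencies is dominated. We have no result in uniform norms when $d\ge4$, and we do not claim that the ranges above are optimal.

As in the work of Ma\~n\'e, Bochi and Viana, we lower the exponents by sending a fast Oseledets direction into the slow space. To cancel growth during a time $N$, this must be done with accuracy exponentially small in $N$. The $C^1$ proofs obtain that accuracy by working in extremely thin flowboxes, which destroys every higher norm. We work instead in cubes of side about $N^{-1/2}$, or slightly smaller. The Oseledets spaces vary appreciably in such a cube, but we can match them on most of it, with arbitrary accuracy, at a cost that does not depend on the accuracy (Lemma~\ref{align}). This is a dynamical variant of the Lusin-type theorems of Alberti \cite{Al} and Balogh \cite{Ba}. The bounds on $s$ come from the regularity of the Oseledets spaces, and the bound $(s-1)p<2$ comes from the rate of recurrence.

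\section{Notation, definitions and basic results}

\subsection{The setting}
Put $n=d-1$. All our spaces of vector fields are separable Banach spaces. Let $\mathcal O$ be the open set of fields whose zeros are nondegenerate, hence finite in number. It is dense by Sard's theorem, because finitely many smooth divergence-free fields span $TM$.

Let $s<s'$ and $0<r<1$. Suppose that a field $V$ in a fixed chart vanishes outside a set of measure $v$, and that $\|V\|_{C^t}\le Ar^{1-t}$ for $0\le t\le s'$. Then
\begin{equation}\label{sob}
\|V\|_{W^{s,p}}\le CA\,r^{1-s}v^{1/p}.
\end{equation}
This is clear for integer $s$. For $l<s<s'<l+1$, the $L^p$ norm of $D^lV(\cdot+h)-D^lV$ is at most $CAv^{1/p}r^{1-l}\min\{1,|h|/r\}^{s'-l}$, and we integrate its $p$-th power against $|h|^{-d-(s-l)p}dh$.

The following remark, in the spirit of \cite{AvB}, will be used several times.

\begin{remark}\label{persist}
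Let $A(Y)$ be subsets of a finite measure space. Suppose that, whenever $Y_j\to Y$, almost every point lying in infinitely many $A(Y_j)$ lies in $A(Y)$. Then the measure of $A(Y_j)\setminus A(Y)$ tends to zero, so the measure of $A(\cdot)$ is upper semicontinuous. Its continuity points form a residual set, and at each of them the measure of $A(Y_j)\triangle A(Y)$ tends to zero.
\end{remark}

\subsection{Linear Poincar\'e flow and dominated splittings}
At a regular point $x$ of $X$ we identify $N_x=X(x)^\perp$ with $T_xM/\R X(x)$, and so with the tangent space of any transversal. The linear Poincar\'e flow $P^t=P^t_X$ is the action of $DX^t$ on these spaces. It satisfies
\[
\|P^t\|\le e^{|t|\|X\|_{C^1}},\qquad |\det P^t(x)|=|X(x)|/|X(X^tx)|.
\]
By Birkhoff's theorem and recurrence, $\log|X(X^tx)|=o(t)$ at almost every regular point. Hence $\lambda_1+\dots+\lambda_n=0$. We write $\lambda_*=\max\{\lambda_1,-\lambda_n\}$. When $\lambda_k>\lambda_{k+1}$, we denote by $E$ and $F$ the sums of the Oseledets spaces of the first $k$ and of the last $n-k$ exponents. The singular values of a linear map are $\sigma_1\ge\dots\ge\sigma_n$.

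For any invariant splitting $E\oplus F$ along the orbit of $x$, and $a\le b$, put
\[
\rho(a,b)=\|P^{b-a}|F_{X^ax}\|\;\|(P^{b-a}|E_{X^ax})^{-1}\|.
\]
The splitting is \emph{$m$-dominated} if $\rho(t,t+m)\le1/2$ for all $t$, and its \emph{index} is $\dim E$. Let $D_k(X,m)$ be the set of regular points whose orbit has an $m$-dominated splitting of index $k$. By compactness of the Grassmannians, $D_k(\cdot,m)$ satisfies the hypothesis of Remark~\ref{persist} on $\mathcal O$.

\subsection{Flowboxes}\label{boxes}
Let $Y$ be smooth. A \emph{section} is a compact $n$-disc $\Sigma$ transverse to $Y$. We use coordinates on it in which the flux $i_Y\mu$ is Lebesgue measure, written $|\cdot|$. A \emph{flowbox} over $\Sigma$ is a chart $(x,t)\in\Sigma\times[0,T]$ in which $Y=\varrho\,\partial_t$ and $\mu=\varrho^{-1}dx\,dt$, with $\varrho>0$. A nonperiodic orbit segment starting at $x_0\in\Sigma$ lies in a flowbox over a small disc around $x_0$. We can arrange that $t$ is the flow time along this segment and that the slices with $t\ge1$ are orthogonal to it.

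Let $V(x,t)$ be a time-dependent divergence-free field on $\Sigma$, supported in the interior of the flowbox, and let $h$ be its flow map from time $0$ to time $T$. Then $Y+\varrho V$ is divergence-free, and its orbit through $x\in\Sigma$ leaves the flowbox along the $Y$-orbit of $h(x)$. We say that $V$, or $h$, has been \emph{inserted}. A field $W$ on the unit cube is \emph{rescaled} to the cube $c+r[0,1]^n$ by the formula $rW((x-c)/r,t)$.

\subsection{The integrated exponents}
For $X\in\mathcal O$ let
\[
LE_k(X)=\int(\lambda_1+\dots+\lambda_k)\,d\mu=\inf_{\ell\ge1}\frac1\ell\int\log\|\wedge^kP^\ell_X\|\,d\mu .
\]
This function is upper semicontinuous, so its continuity points are residual. The next two lemmas are the form in which we use the cancellation mechanism of \cite{Bo,BV}.

\begin{lemma}\label{linear}
Let $A_+A_-$ be a composition of isomorphisms of Euclidean $n$-spaces. Let $E,F$ be subspaces of the middle space, with $\dim E=k$. Suppose that some unit vector of $E$ is at distance at most $\theta$ from $F$, and that
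\[
\|A_+|F\|\le\theta\,\sigma_k(A_+),\qquad \sigma_{k+1}(A_-)\,\|A_-^{-1}|E\|\le\theta .
\]
Then $\|\wedge^k(A_+A_-)\|\le C\theta\,\|\wedge^kA_+\|\,\|\wedge^kA_-\|$, where $C=C(n)$.
\end{lemma}

\begin{proof}
Let $E_0$ be the image of the $k$-plane most expanded by $A_-$, and let $\omega$ be its unit $k$-vector. Since $\|A_-^{-1}|E\|\ge1/\sigma_k(A_-)$, we have $\sigma_{k+1}(A_-)\le\theta\sigma_k(A_-)$. So $\wedge^kA_-/\|\wedge^kA_-\|$ is $\theta$-close to a map of norm one with image $\R\omega$.

A unit vector $u\in E$ is at distance at most $\sigma_{k+1}(A_-)|A_-^{-1}u|\le\theta$ from $E_0$. Hence $\omega=w\wedge\omega'+O(\theta)$, with $w\in F$ and $|w|,|\omega'|\le1$. Finally,
\[
|\wedge^kA_+(w\wedge\omega')|\le C\|A_+|F\|\,\|\wedge^{k-1}A_+\|\le C\theta\|\wedge^kA_+\|.\qedhere
\]
\end{proof}

\begin{lemma}\label{drop}
Let $Y,Z_j\in\mathcal O$ be uniformly bounded in $C^1$, with $P^\ell_{Z_j}\to P^\ell_Y$ in measure for each $\ell$. Let $N_j\to\infty$ and $\chi,v>0$. Suppose that $G_j$ is a Borel subset of finitely many sections of $Z_j$ such that:
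\begin{enumerate}
\item[(a)] $(x,t)\mapsto Z_j^tx$ is injective on $G_j\times[-N_j,N_j)$, and $N_j|G_j|\ge v$;
\item[(b)] for $x\in G_j$, the maps $A_-=P_{Z_j}^{N_j}(Z_j^{-N_j}x)$ and $A_+=P_{Z_j}^{N_j}(x)$ satisfy
\[
\|\wedge^k(A_+A_-)\|\le e^{-\chi N_j}\|\wedge^kA_+\|\,\|\wedge^kA_-\|.
\]
\end{enumerate}
Then $\limsup LE_k(Z_j)\le LE_k(Y)-\chi v$.
\end{lemma}

\begin{proof}
Fix $\ell$ and put $\varphi_j=\ell^{-1}\log\|\wedge^kP^\ell_{Z_j}\|$. Cut an orbit segment into pieces of length $\ell$ and average over the position of the first cut. This gives
\[
\log\|\wedge^kP^t_{Z_j}(x)\|\le\int_0^t\varphi_j(Z_j^\tau x)\,d\tau+C\ell .
\]
Now cut a long orbit at the ends of the segments in (a), use (b) on each of them, and apply the last inequality to all the resulting pieces. The mean number of these segments per unit time is $|G_j|$, so
\[
LE_k(Z_j)\le\int\varphi_j\,d\mu-|G_j|(\chi N_j-3C\ell).
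\]
Let $j\to\infty$ and then $\ell\to\infty$.
\end{proof}

\subsection{Regularity of the Oseledets spaces}\label{reg}
Let $Y$ be smooth and $\Sigma$ a section. Let $a>b$ and $L,\eta,C>0$. We say that $K\subset\Sigma$ has \emph{forward charts} with these constants if the following holds for each $x\in K$. There are transversals at successive points of the forward orbit of $x$, parametrized by maps $\psi_0,\psi_1,\dots$ on the unit ball of $\R^k\times\R^{n-k}$, such that:
\begin{itemize}
\item $\psi_0$ maps into $\Sigma$, $\psi_0(0)=x$, and $\|\psi_0^{\pm1}\|_{C^3}\le C$;
\item $\|D\psi_j\|\le C$ and $\|D\psi_j^{-1}\|\le Ce^{\eta j}$, for the norm of the normal bundle;
\item the Poincar\'e maps $f_j$ between consecutive charts have transit times within $\eta$ of $1$, fix the origin, and are $\eta$-close in $C^3$ to linear maps $A_j\oplus B_j$ with
\[
\|A_j^{-1}\|\le e^{-a},\qquad\|B_j\|\le e^b,\qquad\|A_j\oplus B_j\|\le e^L.
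\]
\end{itemize}

Pesin's Lyapunov charts \cite{BP}, rescaled to unit size, are forward charts at almost every point with $\lambda_{k+1}<b<a<\lambda_k$ and $\lambda_1<L$, for every $\eta$ and some $C=C(x)$. Singularities cause no difficulty. The Poincar\'e map between the normal discs at $Y^jx$ and $Y^{j+1}x$ is defined on a disc of radius comparable to $|Y(Y^jx)|$, and its $C^3$ norm is bounded by a power of $|Y(Y^jx)|^{-1}$, which grows subexponentially.

For $\beta<1$ the next lemma is essentially Brin's theorem \cite{Br}. The proof is a nonuniform version of the invariant section argument of \cite{HPS}.

\begin{lemma}\label{whitney}
Let $\beta\in(0,2)\setminus\{1\}$ satisfy $\beta L<a-b$, and let $\eta$ be small in terms of $a,b,L,\beta$ and $\|Y\|_{C^1}$. If $K$ has forward charts, then the slow space $x\mapsto F_x$ on $K$ is locally the restriction of a $C^\beta$ plane field on $\Sigma$. The bounds depend only on the constants.
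\end{lemma}

\begin{proof}
Describe $(n-k)$-planes in the charts as graphs of linear maps $\phi\colon\R^{n-k}\to\R^k$. Pulling back by $Df_j(z)$ is a map $\phi\mapsto\mathcal T_j(z,\phi)$. It preserves the unit ball, is uniformly $C^2$ in $(z,\phi)$, and contracts $\phi$ by a factor $e^{b-a+O(\eta)}$. Given $J$, define
\[
\phi_J=0,\qquad\phi_j(z)=\mathcal T_j(z,\phi_{j+1}(f_jz))\quad\text{for }|z|\le e^{-L'(J-j)},
\]
where $e^{L'}=e^{L+O(\eta)}$ bounds $\|Df_j\|$. Let $[\cdot]$ be the top seminorm of $C^\beta$. Then
\[
[\phi_j]\le C+e^{b-a+\beta L+O(\eta)}[\phi_{j+1}].
\]
When $\beta>1$, one first bounds $\|D\phi_j\|$ by the same recursion with exponent $1$, and then applies the chain rule. The factor is less than one. So $\phi_0$ defines a plane field $F_{x,J}$ with bounded $C^\beta$ norm on a ball $B(x,r_J)\subset\Sigma$, where $r_J=ce^{-L'J}$.

On this ball,
\[
\|P^J|F_{x,J}\|\le Ce^{(b+O(\eta))J},\qquad \sigma_k(P^J)\ge C^{-1}e^{(a-O(\eta))J};
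\]
the second inequality comes from the invariant cone around $\R^k$. Hence $F_{x,J}(z)$ is within $Cr_J^\beta$ of the $(n-k)$-plane least expanded by $P^J(z)$, which does not depend on $x$. The same is true of $F_{x,J+1}(z)$. Also $F_{x,J}(x)\to F_x$.

In a chart of the Grassmannian, let $p_{x,J}$ be the Taylor polynomial of $F_{x,J}$ at $x$ of degree $\lfloor\beta\rfloor$. If $y\in K$ and $|x-y|\le r_J/2$, then $p_{x,J}-p_{x,J+1}$ and $p_{x,J}-p_{y,J}$ are $O(r_J^\beta)$ on balls of radius comparable to $r_J$. Their derivatives are therefore $O(r_J^{\beta-1})$. So the limits $p_x=\lim_Jp_{x,J}$ exist and satisfy the hypotheses of Whitney's extension theorem \cite[Chapter VI]{St}.
\end{proof}

Reversing time gives the same statement for $E$.

\subsection{Recurrence}
The method of the next proof is that of \cite{STV}.

\begin{lemma}\label{rec}
Let $Y$ be smooth, $\Sigma$ a section and $0<\kappa<2$. Consider the points $x\in\Sigma$ with $\lambda_1(x)>0$ such that $Y^tx\in\Sigma\cap B(x,r)$ for some $0<|t|\le r^{-\kappa}$. Their flux tends to zero as $r\to0$.
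\end{lemma}

\begin{proof}
Let $R$ be the return map to $\Sigma$. It suffices to treat $t>0$ and almost every ergodic component $\nu$ of the flux with $\lambda_1>0$. Let $\bar\tau$ be its mean return time. Pesin's entropy formula holds for $\mu$ and hence, by Ruelle's inequality, for almost every ergodic component. With Abramov's formula it gives
\[
h_\nu(R)=\bar\tau\sum_{\lambda_i>0}\lambda_i\ge\bar\tau\lambda_*.
\]
Fix a small $\eta>0$ and a dyadic grid $\mathcal G$ on $\Sigma$ with $h_\nu(R,\mathcal G)\ge(1-\eta)\bar\tau\lambda_*$.

For almost every $x$, the distance from $Y^tx$ to the boundaries of the cells, including $\partial\Sigma$, decays subexponentially by the Borel--Cantelli lemma. Lyapunov charts for $Y^1$ give
\[
d(Y^tx,Y^ty)\le C(x)e^{(1+\eta)\lambda_*|t|}d(x,y).
\]
So for small $r$, all points of $\Sigma\cap B(x,r)$ have the same $\mathcal G$-name as $x$ between the iterates $-\ell$ and $\ell$, where $\ell=\lfloor(1-3\eta)\log(1/r)/(\bar\tau\lambda_*)\rfloor$.

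The Ornstein--Weiss theorem \cite{OW} says that the logarithm of the first repetition time of a name, divided by its length, converges almost surely to the entropy. Thus, with $\nu$-probability tending to one, our name does not recur within $r^{-2+11\eta}$ iterates. Return times to $\Sigma$ are bounded below, and the lemma follows.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{S3}

We state here the two perturbation results on which the paper rests. Both are proved in Section~\ref{MPL}. The \emph{slope} of the line $\R(1,e)\subset\R\times\R^{n-1}$ is $e$.

\begin{lemma}\label{align}
Let $\beta\in(0,2)\setminus\{1\}$ and $1\le s'<1+\beta$. There are $\eta_0,C>0$ with the following property. Let $\mathcal E,\mathcal F$ be line fields on $[0,1]^n$ whose slopes have $C^\beta$ norm at most $\eta\le\eta_0$. For every $\theta>0$ there is a smooth divergence-free field $W(x,t)$, compactly supported in $(0,1)^n\times(0,1)$, such that $\|W\|_{C^{s'}}\le C\eta$ and its time-one map $h$ satisfies
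\[
\measuredangle\big(Dh(x)\mathcal E(x),\mathcal F(h(x))\big)\le\theta
\]
on a set of measure at least $9/10$.
\end{lemma}

The point is that $C$ does not depend on $\theta$.

\begin{proposition}\label{main}
Let $(s-1)p<2$, let $\beta\in(s-1,2)\setminus\{1\}$, and let $g,H,\epsilon>0$. There is $m$ with the following property. Let $Y\in\mathcal O$ be smooth with $\|Y\|_{C^1}\le H$, let $1\le k<n$, and put
\[
\Gamma=\{x\notin D_k(Y,m):\ \lambda_k-\lambda_{k+1}>\max\{g,\beta\lambda_*\}\}.
\]
Then there is a smooth $Z\in\mathcal O$ with $\|Z-Y\|_{s,p}<\epsilon$ and
\[
LE_k(Z)\le LE_k(Y)-10^{-4}g\,\mu(\Gamma).
\]
\end{proposition}

We now prove Theorem~\ref{T1}. For rational $a_1,\dots,a_n$ and $\eta,K>0$, consider the set of regular points $x$ with
\[
|\log\sigma_i(P^t_X(x))-a_it|\le K+\eta t\qquad\text{for all }i\text{ and all }t\ge0 .
\]
Remark~\ref{persist} applies to each of these sets, and for each $\eta$ they cover almost all of $M$. It follows that, for $X$ in a residual subset of $\mathcal O$, the exponents of $Y$ converge in measure to those of $X$ as $Y\to X$. In particular every $LE_k$ is continuous at $X$.

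Fix such an $X$, and suppose that the first assertion fails for some $k$. Then there are $g>0$ and $\beta\in(s-1,2)\setminus\{1\}$ such that the set
\[
\Gamma_0=\{\lambda_k-\lambda_{k+1}>\max\{g,\beta\lambda_*\}\}\setminus\bigcup_mD_k(X,m)
\]
has positive measure. Given $\epsilon>0$, take $m$ from Proposition~\ref{main}, with $H=\|X\|_{C^1}+1$. As $Y\to X$, we have $\mu(D_k(Y,m)\cap\Gamma_0)\to0$ and the exponents converge in measure. So $\mu(\Gamma)\ge\mu(\Gamma_0)/2$ for every smooth $Y$ close enough to $X$. The proposition then lowers $LE_k$ by an amount independent of $\epsilon$, which contradicts continuity.

For the last assertion, let $g_*$ be the largest gap $\lambda_k-\lambda_{k+1}$. Then
\[
\lambda_1=\frac1n\sum_j(\lambda_1-\lambda_j)\le\frac{n-1}2\,g_*,
\]
and the same bound holds for $-\lambda_n$. So $g_*\ge2\lambda_*/(d-2)$. If $s<d/(d-2)$ and $\lambda_*>0$, the largest gap satisfies \eqref{gap}. \qed

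\section{Proof of Theorem \ref{T2}}

We use the following theorem of Ara\'ujo and Bessa \cite{AB}. Suppose that the singularities of a $C^2$ incompressible three-flow are hyperbolic and nonresonant, which is a $C^\infty$-dense condition. If some regular invariant set of positive volume has an $m$-dominated splitting, then the flow is Anosov.

Take $X$ in the residual set of Section~\ref{S3} and outside the boundary of the open set of Anosov fields. Suppose that $X$ is not Anosov and that $\lambda_1>g>0$ on a set of measure $2v>0$. We can approximate $X$ by smooth fields $Y\in\mathcal O$ with $\mu(D_1(Y,m))=0$ for all $m$. Here $\lambda_1-\lambda_2=2\lambda_*$, so for any admissible $\beta$ the set $\Gamma$ of Proposition~\ref{main} has measure at least $v$ when $Y$ is close to $X$. This again contradicts the continuity of $LE_1$. \qed

\section{Proof of Theorem \ref{T3}}

In this section $d=3$, all fields are nonsingular, and the topology is that of $\X^s_\mu(M)$. We fix $\beta$ with $\max\{1,s-1\}<\beta<2$.

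By Katok's closing lemma \cite{K} (see \cite{BCL} for three-flows), almost every point with $\lambda_1>0$ lies in the Pesin class of one of the countably many hyperbolic periodic orbits. So only the first assertion needs proof.

\subsection{Robust laminations}
For rational $\lambda,\epsilon,K>0$, the \emph{Pesin block} $\mathcal P(Y)$ consists of the points $x$ having an invariant splitting $E^u\oplus\R Y\oplus E^s$ along their orbit such that, for all $t,\tau\in\R$:
\begin{itemize}
\item $\big|\log\|DY^t|E^u_{Y^\tau x}\|-\lambda t\big|\le K+\epsilon(|t|+|\tau|)$;
\item the same holds for $E^s$ with $-\lambda$ in place of $\lambda$;
\item at $Y^\tau x$, each of the three lines makes an angle at least $e^{-K-\epsilon|\tau|}$ with the sum of the other two.
\end{itemize}
These conditions are closed in $(Y,x)$. Our residual set consists of the fields $X$ with the following two properties.
\begin{enumerate}
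\item[(G1)] $\mu(\mathcal P(Y)\triangle\mathcal P(X))\to0$ as $Y\to X$, for every block.
\item[(G2)] If a hyperbolic periodic orbit of $X$ is not robustly free of tangencies, then smooth fields for which its continuation has a tangency are dense in a neighborhood of $X$.
\end{enumerate}
Property (G1) is residual by Remark~\ref{persist}. Property (G2) is residual because countably many local continuations account for all hyperbolic periodic orbits, and the boundary of a closed set is nowhere dense.

Suppose, for a contradiction, that $\gamma$ has a Pesin class of positive volume and is not robustly free of tangencies. Take a small disc $\Sigma$ transverse to $\gamma$. For $Y$ near $X$, let $f$ be the second return map to $\Sigma$ near $\gamma$. It has a saddle with eigenvalues $\Lambda>1$ and $\Lambda^{-1}$. Let $W^+$ and $W^-$ be the local unstable and stable curves of this saddle. They are graphs over fixed intervals, with which we identify them. We take them so short that, for all $Y$ near $X$:
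\begin{itemize}
\item the parametrizations linearizing $f$ on $W^\pm$ have distortion at most $2$;
\item the backward saturation of $W^+$ and the forward saturation of $W^-$ meet only along the periodic orbit.
\end{itemize}
Let $\mathcal W$ be the union of these two saturations. By connectedness, every homoclinic orbit has a point outside $\mathcal W$.

\begin{lemma}\label{lam}
There are $\lambda,c_0,C>0$ and, for each $Y$ near $X$, a family $\mathcal L^+(Y)$ of curves of uniform size in $\Sigma$, crossing $W^+$ uniformly transversally, with the following properties.
\begin{enumerate}
\item[(L1)] The set $T^+(Y)\subset W^+$ of crossing points has positive length, and $\{(Y,z):z\in T^+(Y)\}$ is closed.
\item[(L2)] For $t\ge0$, the norm of $P^t_Y$ on their tangent lines is at most $Ce^{-\lambda t/2}$. The orbits of two points of one curve are $Ce^{-\lambda t/2}$-close at time $t$, after a bounded shift of time.
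\item[(L3)] The curves through a Borel set $S\subset T^+(Y)$ cover an area at least $c_0|S|$.
\item[(L4)] If $Y$ ranges over a $C^\infty$-bounded set, the tangent lines extend to line fields transverse to $W^+$ with bounded $C^\beta$ norm.
\end{enumerate}
Reversing time gives $\mathcal L^-(Y)$ and $T^-(Y)\subset W^-$.
\end{lemma}

\begin{proof}
We use Pesin's stable manifold and absolute continuity theorems for the time-one map \cite{BP}. For a block with $\epsilon$ small, they give the following.
\begin{itemize}
\item Each $x\in\mathcal P(Y)$ has a local strong stable curve of uniform size. It is uniformly exponentially contracted, stays in the Lyapunov charts of $x$, and depends continuously on $(Y,x)$ in the $C^1$ topology.
\item The holonomies along these curves between nearby transversals are absolutely continuous, with Jacobians bounded above and below.
\end{itemize}
The constants depend only on those of the block and on a $C^s$ bound for $Y$.

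Choose such a block, and a point $x_0$ of the Pesin class of $\gamma$ which is a density point of $\mathcal P(X)$. A compact piece of its strong stable curve, moved by the flow for a bounded time and projected to $\Sigma$ along orbits, is a short curve crossing $W^+$ transversally. Let $B$ be a small closed ball around $x_0$. The same operation applies to every $x\in\mathcal P(Y)\cap B$ when $Y$ is near $X$, and this defines $\mathcal L^+(Y)$.

By (G1), $\mu(\mathcal P(Y)\cap B)>0$. So (L1), (L2) and (L3) follow from the two facts above and Fubini's theorem. For smooth $Y$, translating the Lyapunov charts of $x$ gives forward charts at the points of its curve, with $a$, $-b$ and $L$ close to $\lambda$. Since $\beta<2$, Lemma~\ref{whitney} gives (L4).
\end{proof}

By (L1) and Remark~\ref{persist}, we may replace $X$ by a nearby field at which $LE_1$ is continuous and $|T^\pm(Y)\triangle T^\pm(X)|\to0$ as $Y\to X$. By (G2), this field is still a limit of smooth fields with a tangency.

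\subsection{Flat tangencies}
Let $Y$ be smooth. By Sternberg's theorem \cite{S}, there are smooth coordinates near the saddle, in which the flux is area, such that
\[
f(x,y)=(\Lambda xe^{\psi(xy)},\Lambda^{-1}ye^{-\psi(xy)}),\qquad\psi(0)=0.
\]
Using $f$, we extend them to a neighborhood of $W^+\cup W^-$. Then
\begin{equation}\label{nf}
f^j(\Lambda^{-j}\xi,y)=(\xi e^{\vartheta},\Lambda^{-j}ye^{-\vartheta}),\qquad\vartheta=j\psi(\Lambda^{-j}\xi y),
\end{equation}
and $\vartheta=O(j\Lambda^{-j})$ together with all its derivatives in $(\xi,y)$.

A homoclinic orbit through points $(a,0)$ and $(0,b)$ defines an area-preserving transition map $G=(G_1,G_2)$ between neighborhoods of these points. We call it a \emph{flat tangency} if
\[
G(a+u,0)=(0,b+u)+O(u^3).
\]
In that case $\det DG=1$ gives $\partial_yG_1(a,0)=-1$. Differentiating $\det DG=1$ in $x$ gives $\partial_x\partial_yG_1(a,0)=0$. Hence
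\begin{equation}\label{flat}
\partial_xG_1(a+u,v)=O(u^2+v^2).
\end{equation}

\begin{lemma}\label{flatlem}
A smooth field for which the saddle has a homoclinic tangency is a $C^\infty$ limit of divergence-free fields for which it has a flat tangency.
\end{lemma}

\begin{proof}
Gonchenko, Turaev and Shilnikov \cite{GTS} proved that if a saddle of a smooth area-preserving map has a homoclinic tangency, then an arbitrarily $C^\infty$-small area-preserving perturbation gives it infinitely many orbits of homoclinic tangency of every order. This concerns only the local map at the saddle and the transition map, and small area-preserving changes of those maps can be inserted in the flow. So we may assume that there are two distinct homoclinic orbits with at least cubic contact. Their transition maps $G',G''$ satisfy
\[
G'(a'+u,0)=(O(u^3),\,y(u)),\qquad (G'')^{-1}(0,b''+u)=(x(u),\,O(u^3)),
\]
with $x'(0)\ne0\ne y'(0)$.

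By \eqref{nf}, for large $j$ there are functions $x_j,y_j$ of $C^3$ norm $O(\Lambda^{-j})$ such that $f^j(x_j(u),y(u))=(x(u),y_j(u))$. Choose quadratic polynomials $\pi',\pi''$ with
\[
\pi'(y(u))=x_j(u)+O(u^3),\qquad\pi''(x(u))=y_j(u)+O(u^3).
\]
Their coefficients are $O(\Lambda^{-j})$. Follow $G'$ by the shear $(x+\pi'(y),y)$, and precede $G''$ by the shear $(x,y-\pi''(x))$. These shears can be cut off and inserted in fixed small flowboxes on the two orbits, disjoint from $\mathcal W$. The perturbation tends to zero in $C^\infty$, and the new map $G''\circ f^j\circ G'$ sends $(a'+u,0)$ to $(0,b''+u)+O(u^3)$.
\end{proof}

\subsection{End of the proof}
Fix $\delta>0$, small in terms of $\Lambda$. Around density points of $T^\pm(X)$ choose intervals $J^\pm$ such that
\begin{equation}\label{dens}
|J^\pm\setminus T^\pm(Y)|\le\delta|J^\pm|\qquad\text{for all $Y$ near $X$.}
\end{equation}
Then fix $c>0$, small in terms of $\delta$, $|J^\pm|$, $\Sigma$ and $c_0$. Let $Y$ be any smooth field near $X$ with a flat tangency. We shall construct $Z_j\to Y$ in $C^s$ with
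\begin{equation}\label{goal}
\limsup LE_1(Z_j)\le LE_1(Y)-c\lambda/6.
\end{equation}
By Lemma~\ref{flatlem}, $Y$ can be taken arbitrarily close to $X$. Since $c$ does not depend on $Y$, this contradicts the continuity of $LE_1$ at $X$.

\medskip\noindent\emph{Step 1: a square where the two laminations almost agree.}
Take a small section $\Sigma'$ at a point $q\notin\mathcal W$ of the orbit of tangency. Transport to it, along the flow, the coordinates near $(0,b)$. In the linearizing parametrizations, choose an integer $l$ such that $\Lambda^{-l}|J^-|$ and $|J^+|$ differ by a factor at most $\Lambda$. Shrink one of the intervals so that these numbers are equal.

Insert, in a fixed small flowbox just before $\Sigma'$, a map equal near $q$ to the horizontal translation taking $-\Lambda^{-j-l}J^-$ to $\Lambda^{-j}J^+$. This gives fields $Y_j\to Y$ in $C^\infty$, equal to $Y$ near $\mathcal W$, with transition maps $G^{(j)}$. Put
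\[
r=\Lambda^{-j}|J^+|,\qquad Q=\Lambda^{-j}J^+\times[b,b+r]\subset\Sigma',\qquad N=c/r^2,
\]
and on $Q$ define $\Phi^+=f^j$ and $\Phi^-=f^{-j-l}\circ(G^{(j)})^{-1}$. When $Q$ is rescaled to the unit square, $\Phi^\pm$ converges in $C^1$ to an affine function of the first coordinate with image $J^\pm$.

Let $\mathcal F$ and $\mathcal E$ be the pullbacks by $\Phi^+$ and $\Phi^-$ of the line fields given by (L4) for $Y_j$. By \eqref{nf}, the slope $d\xi/dy$ of $\mathcal F$ is $O(j\Lambda^{-j})$ in $C^\beta$ as a function of $(\xi,y)$. So its slope $dx/dy$ is $O(jr^2)$ in $C^\beta$ on the rescaled square. In the same way, before $G^{(j)}$ is applied, $\mathcal E$ has slope $dy/dx=O(jr^2)$. By \eqref{flat}, its slope $dx/dy$ on the rescaled square is then also $O(jr^2)$ in $C^\beta$.

Apply Lemma~\ref{align} with $s'=s$ and $\theta=e^{-\lambda N}$. Rescale the resulting field to $Q$ and insert it in $Y_j$ just after $\Sigma'$. We obtain an area-preserving map $h$ of $Q$ and a field $Z_j$ with
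\[
\|Z_j-Y_j\|_{C^s}=O(jr^2\cdot r^{1-s})\longrightarrow0,
\]
because $s<3$.

\medskip\noindent\emph{Step 2: few curves return to $Q$.}
Let $S\subset T^+(Y_j)$ correspond to the curves containing a point whose $Y_j$-orbit meets $Q$ at some time $t\in[0,3N]$. We estimate $|S|$ in three ranges of $t$. Primed constants may depend on $Y$.
\begin{itemize}
\item Let $t\ge C'\log(1/r)$. By (L2), every point of the curve meets the doubled square $2Q$ within time $3N+C'$. The set $Y_j^{[-4N,0]}(2Q)$ has volume at most $16Nr^2=16c$. Thickening the curves along the flow and using (L3), we see that this range contributes at most $Cc$, with $C$ independent of $Y$.
\item Let $t\in[i,i+1]$, with $i_0\le i\le C'\log(1/r)$. Every point of the curve passes within $C'(r+e^{-\lambda i/2})$ of $q$ at a time $i+O(1)$. The same volume argument bounds the total contribution by $C'(e^{-\lambda i_0}+r^2\log(1/r))$.
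\item Let $t\le i_0$. The curve passes within $O(r)$ of one of boundedly many points. The curves are tangent to a uniformly Lipschitz line field, so the contribution is $O(r)$.
\end{itemize}
Letting $j\to\infty$ and then $i_0\to\infty$, we get $\limsup|S|\le Cc$. The same holds for the past.

\medskip\noindent\emph{Step 3: the exponent drops.}
The image under $\Phi^+$ of a horizontal segment of $Q$ converges to $J^+$ in $C^1$. By (L4), the holonomy between the two curves has bi-Lipschitz constant tending to one. So, by \eqref{dens} and the choice of $\delta$ and $c$, at least $9/10$ of $Q$ is mapped by $\Phi^+$ into curves through $T^+(Y_j)\setminus S$. Call this part $Q^+$. For large $j$, the passage from $Q$ to $\Phi^+(Q)$ takes time $O(j)$ and does not return to $\Sigma'$. Thus points of $Q^+$ do not return to $Q$ within time $3N$, and (L2) gives
\[
\|P^N_{Y_j}|\mathcal F\|\le e^{-2\lambda N/5}\qquad\text{on }Q^+.
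\]
Define $Q^-$ in the same way, for the past and for $\mathcal E$.

Let $G_j$ be the set of points of $Q^-\cap h^{-1}(Q^+)$ at which the conclusion of Lemma~\ref{align} holds. Then $N|G_j|\ge c/2$, and condition (a) of Lemma~\ref{drop} holds. The determinants of the linear Poincar\'e flows are bounded above and below. So Lemma~\ref{linear}, with $k=1$, $E=\mathcal E(x)$ and $F=Dh(x)^{-1}\mathcal F(h(x))$, gives condition (b) with $\chi=\lambda/3$. This proves \eqref{goal} and the theorem. \qed

\section{Main perturbation lemmas}\label{MPL}

\subsection{Local perturbations}
We prove Lemma~\ref{align}. Let $l=\lfloor\beta\rfloor\in\{0,1\}$.

We begin with jets. Consider the divergence-free polynomial fields $V=(V_1,V')$ of degree at most $l+1$ that vanish at the origin. Their time-one maps act smoothly on the $l$-jets of line fields at the origin. At $V=0$ and at the jet of the zero slope, the derivative of this action is $V\mapsto\partial_1V'$. It is onto: given a polynomial $q$ of degree at most $l$, take $V'=\int_0^{x_1}q$ and $V_1=-\int_0^{x_1}\operatorname{div}V'$. The implicit function theorem now gives:
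\begin{enumerate}
\item[($*$)] If two sufficiently small $l$-jets of slopes differ by $\delta$, then the time-one map of some such $V$, with coefficients $O(\delta)$, takes the first to the second.
\end{enumerate}

Put $\kappa_j=(j+j_0)^{-2}$, where the integer $j_0$ is so large that $6n\sum\kappa_j<1/10$. Let $r_{-1}=r_0=1$ and $r_{j+1}=\kappa_jr_j$. Let $\mathcal Q_0$ consist of the unit cube. To obtain $\mathcal Q_{j+1}$, divide each $R\in\mathcal Q_j$ into cubes of side $r_{j+1}$ and discard the three outer layers; call the remaining cube $R'$. Every $\mathcal Q_j$ covers measure at least $9/10$.

Let $\phi$ be the slope of $\mathcal F$. We construct maps $g_0,g_1,\dots$ in turn, and denote by $e_j$ the slope of the image of $\mathcal E$ under $g_{j-1}\circ\dots\circ g_0$. We maintain the following on each $R\in\mathcal Q_j$, starting from $M_0=\eta$:
\begin{itemize}
\item $\|e_j\|_{C^\beta(R)}\le M_j$;
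\item when $R$ is rescaled to unit size, the $l$-jets of $e_j$ and $\phi$ at its center differ by at most $\delta_j=CM_jr_{j-1}^\beta$.
\end{itemize}

In the rescaled cube, take $V$ from ($*$). Write its flux form as $d\Omega$ with $\Omega$ polynomial, and replace it by $d(\zeta\Omega)$, where $\zeta$ is a cutoff equal to one off the outermost layer. The new field is divergence-free and has $C^3$ norm at most $C\delta_j\kappa_j^{-4}$. Rescale it to $R$, do this in every $R\in\mathcal Q_j$, and let $g_j$ be the time-one map.

Provided $\delta_j/\kappa_j$ is small, $g_j$ agrees on $g_j^{-1}(R')$ with the time-one map $g$ of the polynomial field. If $l=0$, then $g$ is affine. If $l=1$, then in the original coordinates $D^2g=O(\delta_j/r_j)$ and $D^3g=O(\delta_j^2/r_j^2)$, since the field is quadratic. In both cases $\|g-\mathrm{id}\|_{C^3}\le C\delta_jr_j^{-l}$, as long as the right side is small. Therefore $\|e_{j+1}\|_{C^\beta(R')}\le M_{j+1}$, where
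\[
M_{j+1}=M_j\big(1+Cr_{j-1}^\beta r_j^{-l}\big).
\]
The slopes $e_{j+1}$ and $\phi$ have the same $l$-jet at the center of $R'$. Taylor's formula then gives the second condition on the cubes of $\mathcal Q_{j+1}$, together with $|e_{j+1}-\phi|\le\delta_{j+1}$ on them.

The $r_j$ decay faster than exponentially, while $\kappa_j^{-1}$ grows polynomially. As $\beta>l$, we get $M_j\le C\eta$ for all $j$. So all the smallness conditions used above hold if $\eta_0$ is small.

Stop at an index $J$ with $C\delta_J\le\theta$. Run the fields of stages $0,\dots,J-1$ one after another, with smooth time profiles, the $j$-th during an interval of length $\kappa_j$. This defines $W$. By interpolation,
\[
\|W\|_{C^{s'}}\le C\eta\sum_{j\ge0}\kappa_j^{-8}r_{j-1}^\beta r_j^{1-s'}.
\]
The series converges because $s'<1+\beta$. \qed

\subsection{Large length perturbations}
The three cases in the next proof are those of \cite[Proposition 3.1]{BV}. We replace the rotations used there by two transvections, which can be realized on cubes.

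\begin{lemma}\label{exchange}
Given $H,\epsilon>0$ there is $m$ with the following property. Let $\|Y\|_{C^1}\le H$, and let $E\oplus F$ be an invariant splitting along the orbit of a regular point $x$ which is not $m$-dominated. Then there are compact intervals $I_1,I_2$ of positive length with $\max I_1\le\min I_2$, nilpotent maps $R_1,R_2$ of $N_x$ of rank at most one, and nonzero vectors $u\in E_x$ and $w\in F_x$, such that
\[
(I+R_2)(I+R_1)u=w,\qquad\|P^tR_i(P^t)^{-1}\|\le\epsilon|I_i|\quad\text{for }t\in I_i .
\]
\end{lemma}

\begin{proof}
Moving $x$ along its orbit only translates the intervals, so we may choose it freely. We fix $\theta$ small, then $A$ large, then $m$ large.

Suppose first that at some point there are unit vectors $u\in E$ and $w\in F$ with $|u-w|\le\theta$. Take $\xi=\langle u+w,\cdot\rangle/(1+\langle u,w\rangle)$, and put $R_1=(w-u)\otimes\xi$, $R_2=0$, $I_1=[0,1]$, $I_2=[1,2]$.

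Otherwise the projections $\pi_E,\pi_F$ of the splitting are bounded along the orbit by a constant $C_\theta$. Given a segment $[0,T]$, let $u\in E_x$ be the unit vector least expanded by $P^T$, and let $v\in F_x$ be the unit vector most expanded. For $c>0$ put
\[
R_1=c\,v\otimes\langle u,\pi_E\,\cdot\rangle,\qquad R_2=-\frac{u\otimes\langle P^Tv,\pi_FP^T\cdot\rangle}{c\,|P^Tv|^2}.
\]
These maps are nilpotent and $(I+R_2)(I+R_1)u=cv$. For $0\le t\le T$,
\[
\|P^tR_1(P^t)^{-1}\|\le C_\theta c\,\rho(0,t),\qquad\|P^tR_2(P^t)^{-1}\|\le\frac{C_\theta\,\rho(t,T)}{c\,\rho(0,T)}.
\]
If some segment has $\rho(0,T)\ge A$, then $T\ge2$, and we take $I_1=[0,1]$, $I_2=[T-1,T]$ and $c=A^{-1/2}$. If not, choose a segment with $\rho(0,m)>1/2$, let $I_1,I_2$ be its two halves, and take $c=1$. Both norms are then at most $2C_\theta A\le\epsilon m/2$.
\end{proof}

\begin{lemma}\label{shear}
Let $R$ be a nilpotent map of $\R^n$ of rank at most one, and let $\delta>0$. There is a smooth divergence-free field $W$, compactly supported in $(0,1)^n$, such that $DW$ is everywhere within $\delta$ of $\{aR:|a|\le200\}$, and its time-one map has derivative $I+R$ on an open set of measure greater than $9/10$.
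\end{lemma}

\begin{proof}
We may assume $R=v\otimes\xi\neq0$ with $\xi(v)=0$. Choose $z$ with $\xi(z)=1$. Take a smooth periodic function $\Psi$ with $|\Psi''|\le200$ and $\Psi''=1$ on $99/100$ of a period. Take a cutoff $0\le\zeta\le1$ equal to one on a cube of measure $99/100$. For small $\tau>0$ put
\[
\Phi=\tau^2\zeta\,\Psi(\xi/\tau),\qquad W=(\partial_z\Phi)v-(\partial_v\Phi)z .
\]
Then $\operatorname{div}W=0$ and $DW=\zeta\Psi''(\xi/\tau)R+O(\tau)$. Where $\zeta=1$, the field equals $\tau\Psi'(\xi/\tau)v$ and is constant along its own orbits. The lemma follows for small $\tau$.
\end{proof}

\subsection{Proof of Proposition \ref{main}}
Take $m$ from Lemma~\ref{exchange} for $H$ and $\epsilon/1000$. We may assume $\mu(\Gamma)>0$. Fix $s'$ and $\kappa$ with
\[
s<s'<1+\beta,\qquad(s-1)p<\kappa<2.
\]

\medskip\noindent\emph{Step 1: perturbing over one cube.}
Take countably many sections whose interiors meet every regular orbit. By Section~\ref{reg}, their intersections with $\Gamma$ are covered, up to zero flux, by countably many Borel sets $K\subset\Gamma$ on which the Oseledets spaces $E$ and $F$ are restrictions of $C^\beta$ plane fields. We denote the extensions by the same letters. By Lemma~\ref{rec}, we may assume that the sets $K$ contain no periodic points. By recurrence, almost every orbit in $\Gamma$ contains a point $x_0$ of some $K$ for which the intervals of Lemma~\ref{exchange} lie in $[1,\infty)$.

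We claim that there is a flowbox over a small disc $\Sigma_0$ around $x_0$ with the following property. For every cube $Q\subset\Sigma_0$ of small side $r$ and every $\theta>0$, we can insert a field $V_Q$ supported over $Q$, with flow map $h_Q$, such that:
\begin{enumerate}
\item[(i)] $\|\varrho V_Q\|_{C^1(M)}<\epsilon/2$, and $\|V_Q\|_{C^t}\le Cr^{1-t}$ for $0\le t\le s'$, where $C$ is independent of $Q$ and $\theta$;
\item[(ii)] for $x$ in at least $7/10$ of $Q$, the space $Dh_Q(x)E_x$ contains a line that is $\theta$-close to $F_{h_Q(x)}$.
\end{enumerate}

Use a flowbox along the orbit of $x_0$ with orthogonal slices, as in Section~\ref{boxes}, and coordinates in which $w$ lies on the first axis. Let $W_i$ be given by Lemma~\ref{shear} for $R_i$, with $\delta$ very small. Rescale it to $Q$ and run it during $I_i$, with a time profile of integral one bounded by $2/|I_i|$.

On the orbit of $x_0$, the derivative in $M$ of an inserted field is $P^t(D_xV)(P^t)^{-1}+O(r)$, extended by zero in the direction of the flow. So Lemma~\ref{exchange} bounds the $C^1$ norm of these two insertions by $400\epsilon/1000$, up to an error which is small when $\delta$, $\Sigma_0$ and $r$ are small.

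Let $h_0$ be the composition of the two inserted maps. There are finitely many disjoint subcubes of $Q$, of fixed relative sizes and covering $8/10$ of $Q$, on which $h_0^{-1}$ is affine with linear part $((I+R_2)(I+R_1))^{-1}$. Projecting $u$ to $E$ and $w$ to $F$ gives two $C^\beta$ line fields near $x_0$. Push the first one forward by $h_0$. On each subcube, rescaled to unit size, both slopes are arbitrarily small in $C^\beta$ when $\Sigma_0$ and $r$ are small. Apply Lemma~\ref{align} on each subcube, and run the resulting fields during a unit of time after $I_2$. This proves the claim.

\medskip\noindent\emph{Step 2: a tower of fixed height.}
By Lindel\"of's theorem, countably many of the sets $K\cap\Sigma_0$ meet almost every orbit of $\Gamma$. Choose finitely many of them, with disjoint union $\Delta$, and a time $T$ exceeding the transit times of their flowboxes, so that $\mu(Y^{[-T,T]}\Delta)\ge\mu(\Gamma)/2$.

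Call a subset $A$ of the sections \emph{separated} if $(x,t)\mapsto Y^tx$ is injective on $A\times[0,T]$. Partition $\Delta$ into countably many separated Borel sets. Go through them in turn, discarding the points that lie within time $T$ of a point already kept. The result is a separated set whose $2T$-saturation contains $Y^{[-T,T]}\Delta$, so its flux is at least $\mu(\Gamma)/(8T)$. Take a compact subset $\Delta_0$ of it, interior to the sections, with
\[
|\Delta_0|\ge\mu(\Gamma)/(9T).
\]
By compactness, a neighborhood of $\Delta_0$ in the sections is also separated.

\medskip\noindent\emph{Step 3: choosing the cubes.}
For small $r$ put $N=r^{-\kappa}$. Let $U$ be the union of the cubes of the grid of side $r$ that meet $\Delta_0$. Then $U$ is separated, so the flowboxes over its cubes do not overlap, and $|U\setminus\Delta_0|\to0$ as $r\to0$. Apply Step 1 to every cube, with $\theta=e^{-gN}$. Together the maps $h_Q$ form a flux-preserving map $h$ of $U$, with $Dh^{\pm1}$ bounded independently of $r$.

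Let $G$ be the set of $x\in\Delta_0\cap h^{-1}(\Delta_0)$ that satisfy (ii) and the following conditions.
\begin{itemize}
\item $B_+=P^N_Y(h(x))$ and $B_-=P^N_Y(Y^{-N}x)$ satisfy
\[
\|B_+|F\|\le e^{-gN/2}\sigma_k(B_+),\qquad\sigma_{k+1}(B_-)\|B_-^{-1}|E\|\le e^{-gN/2}.
\]
\item Neither the past $Y$-orbit of $x$ nor the future $Y$-orbit of $h(x)$ returns to the cube of $x$ within time $3N$.
\end{itemize}
By Oseledets' theorem and Lemma~\ref{rec}, applied with an exponent between $\kappa$ and $2$, these two conditions exclude a flux tending to zero. So $|G|\ge|\Delta_0|/2$ for small $r$.

Select each cube independently with probability $q=T/(20N)$, and let $U'$ be the union of the selected cubes. Let $G'$ consist of the $x\in G\cap U'$ for which the past of $x$ and the future of $h(x)$ meet no other selected cube within time $3N$. These two orbit segments meet at most $6N/T$ cubes, so each $x\in G$ lies in $G'$ with probability at least $q/2$. Since $|U|\le\frac{10}9|\Delta_0|$, the expectation of $|G'|-|U'|/8$ is at least $q|\Delta_0|/9$. Fix a selection attaining this value. Then
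\begin{equation}\label{sel}
N|G'|\ge\mu(\Gamma)/1620,\qquad|U'|\le8|G'|.
\end{equation}

\medskip\noindent\emph{Step 4: conclusion.}
Let $Z_r$ be obtained from $Y$ by inserting $V_Q$ over the selected cubes. The $Z_r$-orbit of $x\in G'$ does not meet $U'$ at times $0<|t|\le2N$. So $(x,t)\mapsto Z_r^tx$ is injective on $G'\times[-N,N)$, whence $2N|G'|\le1$ and $|U'|\le4/N$. By (i) and \eqref{sob},
\[
\|Z_r-Y\|_{W^{s,p}}\le Cr^{1-s}N^{-1/p}=Cr^{\kappa/p-(s-1)}\longrightarrow0 .
\]
Thus $\|Z_r-Y\|_{s,p}<\epsilon$ for small $r$. The fields $Z_r$ and $Y$ have the same zeros and agree near them. For each $\ell$, the maps $P^\ell_{Z_r}$ and $P^\ell_Y$ agree outside a set whose measure tends to zero.

For $x\in G'$ we have $P^N_{Z_r}(Z_r^{-N}x)=B_-$ and $P^N_{Z_r}(x)=P_Y^{N'}(h(x))\,Dh(x)$, with $N'-N$ bounded. Apply Lemma~\ref{linear} to $E_x$ and $Dh(x)^{-1}F_{h(x)}$, with error $Ce^{-gN/2}$. It gives condition (b) of Lemma~\ref{drop} with $\chi=g/3$. That lemma and \eqref{sel} yield
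\[
\limsup_{r\to0}LE_k(Z_r)\le LE_k(Y)-g\,\mu(\Gamma)/4860 .
\]
So $Z=Z_r$ has the required properties for small $r$. \qed

\end{document}
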